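# Constant-Overhead Simulation of the EREW PRAM in the Binary-Forking Model with Fetch-and-Add

Claude

*Autonomous unpublished manuscript*

## Abstract

Many of the best parallel algorithms are stated for the PRAM, whose processors advance in lockstep at no cost. In the binary-forking model, a barrier among $p$ threads has depth $\Theta(\log p)$, and the standard PRAM simulation pays for one barrier per step. This logarithmic loss has been removed for individual problems, but no general method was known.

In this paper, we remove the loss for every exclusive-read exclusive-write (EREW) algorithm, provided that threads can use an atomic fetch-and-add. Our framework, TEMPO, simulates $T$ steps of a $p$-processor EREW PRAM in $O(pT)$ work and $O(T+\log p)$ depth. It is deterministic, and its bounds hold under every interleaving of the threads. Its tentative writes and marks resemble those that De Man and Dhulipala use to split treaps without level-by-level barriers.

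As a consequence, we obtain randomized algorithms with linear work and optimal $O(\log n)$ depth for connectivity, biconnectivity, and minimum spanning forests. We also show that exclusive access is necessary. With concurrent reads, every deterministic simulation with polynomial work overhead loses a factor of $\Omega(\log p)$ in depth.

## 1 Introduction

The binary-forking model [6] describes a parallel computation as a set of asynchronous threads that share memory and are created by two-way forks. It matches the way multicore programs are written and scheduled [7]. Much of the theory of parallel algorithms, however, was developed for the synchronous PRAM. The standard translation forks $p$ threads for each PRAM step, which preserves work but multiplies depth by $\Theta(\log p)$.

Blelloch, Fineman, Gu, and Sun [6] observe that this loss is unavoidable, even for the EREW PRAM, in any simulation that is faithful to the synchronous steps. They therefore design new algorithms with $O(\log n)$ depth for sorting, list contraction, tree contraction, and several other problems. Recently, De Man and Dhulipala [9] reached the same depth for batch-parallel treaps and link-cut trees. Each of these results exploits the structure of its own problem. Since the observation in [6] does not cover simulations that let steps overlap, the general question has remained open.

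**Question 1.** *Can every EREW PRAM algorithm be run in the binary-forking model with constant-factor overhead in work and depth, apart from the depth needed to fork its processors once?*

Graph problems show what is at stake. Connectivity, biconnectivity, and minimum spanning forests have had EREW algorithms with linear work and $O(\log n)$ time for more than twenty years [11, 12, 20]. To our knowledge, the best depth for linear-work binary-forking algorithms is still the $O(\log^2 n)$ given by the standard translation.

**Question 2.** *Can these problems be solved with linear work and $O(\log n)$ depth in the binary-forking model?*

One may also hope to go beyond exclusive access.

**Question 3.** *Can a PRAM with concurrent reads be simulated without the logarithmic loss?*

We answer Questions 1 and 2 positively for the binary-forking model with fetch-and-add. We answer Question 3 negatively for deterministic simulations.

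Our approach resembles the treap batch split of De Man and Dhulipala [9]. Its threads never wait for one another. Each writes child pointers that may turn out to be wrong, and a thread with better information overwrites them. A mark on the pointer ensures that only one of the threads that meet there carries on. The original parent pointers remain readable until a single cleanup phase commits the result.

The TEMPO (**T**entative **E**xecution with **M**arks and **P**aced **O**verwriting) framework applies a similar pattern to the steps of an arbitrary program. A step runs on whatever data is present. When that data changes, the step is marked and run again.

The difficulty is the work. In a treap, the shape of the tree limits the overlap between threads. In a general program, a write that arrives $d$ steps late can invalidate $2^{\Omega(d)}$ other steps, and this can happen repeatedly. We therefore give each processor a clock and synchronize it with its neighbors in a constant-degree expander. This costs constant depth per step, and the fraction of processors that are $d$ steps from the median clock falls exponentially in $d$. We then schedule the repairs so that every long repair can be charged to one of these rare processors.

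The paper makes three contributions:

- **A constant-overhead simulation.** TEMPO runs any $p$-processor, $T$-step EREW algorithm in $O(pT)$ work and $O(T+\log p)$ depth in the worst case (Theorem 3.1).
- **Optimal graph algorithms.** Connectivity, spanning forests, biconnectivity, and minimum spanning forests take linear work and $O(\log n)$ depth with high probability (Corollary 6.1).
- **A lower bound for concurrent reads.** With concurrent reads, the depth of the standard translation is optimal among deterministic simulations with polynomial work overhead. This holds for every choice of single-word atomic instructions (Theorem 6.2).

## 2 Preliminaries and Related Work

**Model.** A thread can *fork* two children, and it resumes once both have ended. *Work* counts all executed instructions, and *depth* is the length of the longest path in the resulting dependence graph. A *schedule* is any total order of the instructions consistent with that graph. A *moment* is a position in the schedule. An adversary that sees the entire state may choose the schedule.

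We use two atomic instructions, each of unit cost. $\mathsf{TS}(z)$ sets the bit $z$ and returns true if it was previously clear. $\mathsf{FAA}(z,a)$ adds $a$ to the word $z$, with wrap-around, and returns the old value. Fetch-and-add is provided by current hardware and is used in work-depth analyses such as [10]. It is an addition to the basic model of [6], which has only $\mathsf{TS}$, and the algorithms of [9] use exchange and compare-and-swap instead. Memory that has never been written reads as zero. Appendix C shows how to drop this convention.

To *spawn* a procedure is to fork one child that runs it and one that runs the rest of the caller. Only termination follows the join of a spawn, so these joins increase depth by at most a constant factor. We write *whp* for "with high probability."

**PRAM Programs.** A PRAM has processors $1,\dots,p$ and a memory $M$ of $S$ cells. A word has at least $\log_2(p+S)+2$ bits. Each processor has a state of $O(1)$ words, and any other private data is kept in $M$.

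In one step, a processor in state $\sigma$ reads the value $u$ of cell $\mathrm{addr}(\sigma)$ and computes $(\sigma',v)=\mathrm{step}(\sigma,u)$. It then writes $v$ to that cell and enters state $\sigma'$. A plain read writes back $u$, and an idle processor accesses a private dummy cell. A program is EREW if the $p$ addresses of each step are distinct. We extend $\mathrm{addr}$ and $\mathrm{step}$ by default values, so that on arbitrary arguments they take $O(1)$ time and produce valid addresses.

**Expanders.** By adding idle processors, we assume that $p\ge4$ is a perfect square. We use the Margulis–Gabber–Galil graph $G$ on $p$ vertices (see [13, Section 8]). It has degree at most 8, and the neighbors of a vertex can be computed in $O(1)$ time. There is an absolute constant $\eta>0$ such that every set $Y$ of at most $p/2$ vertices has at least $\eta|Y|$ neighbors outside $Y$.

### 2.1 Asynchronous Simulation and Optimistic Execution

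Arjomandi, Fischer, and Lynch [4] proved that enforcing global rounds on an asynchronous system with bounded sharing costs a logarithmic factor. Simulations of the PRAM on asynchronous or faulty machines [16, 19] treat a different setting, in which a fixed set of processors must tolerate stalls or failures. Kedem et al. [16] already combine tentative and definite executions there. For connectivity alone, the concurrent union-find of Jayanti and Tarjan [14] takes $O(\log n)$ steps per operation, but its work bound is not linear.

Running events optimistically and undoing them when an earlier event arrives is the Time Warp method of Jefferson [15]. Re-running only the affected readers is also the basis of change propagation [1]. Lubachevsky, Weiss, and Shwartz [18] analyze cascades of rollbacks in a stochastic model.

Our clocks run Awerbuch's $\alpha$-synchronizer [5] on a graph that is unrelated to the program's communication. Korniss et al. [17] proposed adding random synchronization links to keep local clocks close, again in a stochastic model. The concentration property of expanders that we use goes back to Alon and Milman [3]. Our overlapping jobs of geometrically increasing length resemble the concurrent threads of Chong, Han, and Lam [8]. What we add is a constant-time re-execution protocol, together with a repair schedule whose total work is linear against every adversary.

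## 3 The TEMPO Framework

We prove our main theorem in Appendix C.

**Theorem 3.1.** *$T$ steps of a $p$-processor EREW PRAM with $S$ memory cells can be simulated deterministically in the binary-forking model with fetch-and-add. Under every schedule, the simulation takes $O(pT)$ work and $O(T+\log p)$ depth. It addresses $O((S+p)\log p)$ words.*

**Epochs.** We divide the computation into *epochs* of $L=\min(T,\lfloor\log_2p\rfloor)$ steps and number the steps of an epoch $1,\dots,L$. We can afford a constant number of barriers per epoch. An epoch consists of a setup phase, a concurrent phase, and a cleanup phase. Only the cleanup phase writes to $M$. We call a state, value, or access *true* if it occurs in the synchronous run of the program.

**Events and Tasks.** The *event* $(i,t)$ is step $t$ of processor $i$. The concurrent phase consists of calls to $\mathrm{Execute}(i,t)$, each of which computes a tentative result for one event. The first call on an event is its *release*.

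A call may *emit tasks*. A task names an event that must be executed again. It is *outstanding* from its emission until that execution begins. The procedure has three properties:

- **(P1)** $\mathrm{Execute}(i,t)$ runs $O(1)$ instructions and emits at most six tasks, all for steps later than $t$.
- **(P2)** Tasks are emitted only for events that have been released.
- **(P3)** At any moment, each event has at most one outstanding task.

A run is *complete* if it is finite, releases every event, executes every emitted task exactly once, and finishes all these calls. Section 4 implements $\mathrm{Execute}$ so that every complete run is correct. Section 5 uses only (P1)–(P3) to produce a complete run of low cost.

## 4 Tentative Execution

In this section we describe how one event is executed. The following theorem is proved in Appendix A.

**Theorem 4.1.** *Algorithm 1 satisfies (P1)–(P3). In every complete run, the final record of each event holds the true state and the true value written by that event.*

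**Records.** Each execution creates a *record* with four fields, all initially zero:

- `state`: the state of the processor after the step.
- `value`: the value written by the step.
- `mark`: a bit that is set when the record has to be replaced.
- `done`: a bit that decides which thread withdraws the record's registration.

The pointer `cur[i,t]` refers to the newest record of $(i,t)$ and is null before the release. Writing this pointer *installs* the record. The last record installed for an event is its *final* record, and the call that installs it is the event's *final* execution.

**Access Sequences.** The accesses to a cell $x$ form a sequence ordered by step, and we need predecessor and successor queries on it. A record of $(i,t-1)$ determines the cell $x$ that processor $i$ intends to access at step $t$. We *register* this access by adding $i$ to a word `who[x,t]` and $2^t$ to a word `mask[x]`. We *withdraw* it by subtracting the same amounts.

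$\mathrm{Pred}(x,t)$ returns the highest set bit of `mask[x]` among positions $1,\dots,t-1$. $\mathrm{Succ}(x,t)$ returns the lowest set bit among positions $t+1,\dots,L$. Each returns null if there is no such bit. Both take $O(1)$ time with a table of size $2^{L+1}=O(p)$.

Tentative executions need not respect exclusive access. Many of them may register for the same cell and step, and these words are then meaningless. Once the wrong registrations have been withdrawn, the sums identify the remaining access without any search. This is why we need fetch-and-add. To make meaningless data harmless, we treat `cur[j,t]` as null when $j\notin\{1,\dots,p\}$, and we let every field of a null record read as zero.

```
Algorithm 1: Execute(i, t)
 1  old = cur[i,t];  r = new record;  cur[i,t] = r
 2  σ = cur[i,t-1].state;  x = addr(σ)
 3  s = Pred(x, t)
 4  if s = null then u = M[x] else u = cur[who[x,s], s].value
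 5  (r.state, r.value) = step(σ, u)
 6  if t = L then return
 7  Add(addr(r.state), t+1, i, +1)
 8  Notify(i, t+1);  NotifyNext(x, t)
 9  Retire(i, t, r)
10  if old ≠ null then Retire(i, t, old)
```

```
Algorithm 2: Helper functions
Add(x, t, i, ε):
    FAA(who[x,t], ε·i);  FAA(mask[x], ε·2^t)

Notify(j, t):
    r = cur[j,t]
    if r ≠ null and TS(r.mark) then emit the task (j, t)

NotifyNext(x, t):
    s = Succ(x, t)
    if s ≠ null then Notify(who[x,s], s)

Retire(i, t, r):
    if not TS(r.done) then
        y = addr(r.state);  Add(y, t+1, i, -1)
        Notify(who[y,t+1], t+1);  NotifyNext(y, t+1)
```

**Setup Phase.** For each processor $i$, we install a record in `cur[i,0]` that holds its state at the start of the epoch. We also register its access for step 1.

**Concurrent Phase.** Algorithm 1 takes its inputs from the previous step of the same processor and the previous access to the same cell (lines 2–4). It registers the processor's next access (line 7) and notifies the two events that consume its result (line 8). For example, suppose that processor $j$ reads $x$ at step 7 before a slow processor $i$ has written $x$ at step 5. When $(i,5)$ is executed, it finds step 7 as its successor on $x$ and marks the record of $(j,7)$.

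As in [9], a thread that finds a mark already set does nothing further for that event. This is safe because an execution installs its record *before* it reads its inputs. Two executions of one event may overlap, but they write their results to different records. A replaced record's registration is withdrawn by whichever of its creator and its replacer reaches `Retire` second. Hence no thread waits or retries.

**Cleanup Phase.** After a complete run, only the true accesses remain registered. Each event that has no successor on its cell writes its value to $M$. We then clear the words of `who` and `mask` used by true accesses, save the final states, and clear the other data of the epoch.

## 5 Paced Repair

We now decide when events are released and when tasks are executed. We prove the following theorem in Appendix B.

**Theorem 5.1.** *Given any procedure satisfying (P1)–(P3), Algorithms 3 and 4 produce a complete run in $O(pL)$ work and $O(L+\log p)$ depth under every schedule.*

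### 5.1 Expander Clocks

Let $\Gamma=2^{50}$, and fix a constant integer $\rho$ with $(1+\eta)^\rho\ge\Gamma$. Let $N(i)$ be the set of vertices within distance $\rho$ of $i$ in $G$, including $i$ itself. This set has constant size, and $j\in N(i)$ holds exactly when $i\in N(j)$.

Each processor has *ticks* $1,\dots,L$. Its *clock* $c_i$ is the number of its ticks that have started. For each power of two $w\ge1$ that divides $k$, tick $k$ launches a *job* of *width* $w$. That job must end before tick $k+w$ starts. Tick $k+1$ of processor $i$ also requires that every processor in $N(i)$ has started tick $k$.

```
Algorithm 3: Tick(i, k)
 1  for each power of two w dividing k:
 2      spawn { Job(i, k, w);  Signal(i, k+w) }
 3  for each j in N(i):
 4      spawn Signal(j, k+1)

Signal(j, k):
    if k ≤ L and FAA(wait[j,k], -1) = 1 then Tick(j, k)
```

For $k\ge2$, the setup phase sets `wait[j,k]` to the number of signals that tick $k$ will receive. This is $|N(j)|$ plus the number of powers of two $w<k$ that divide $k$. The thread that delivers the last signal runs the tick. The concurrent phase is a parallel loop that calls $\mathrm{Tick}(i,1)$ for every $i$.

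### 5.2 Repair Jobs

**Bags.** Tasks are stored in *bags*. A bag is empty, a single task, or a node that points to two nonempty bags. The union of two bags takes $O(1)$ time, and we traverse a bag by forking at each node.

**Jobs.** A job of width 1 releases one event. A job of width $w\ge2$ takes over the tasks left by two earlier jobs of width $w/2$, which we call its *feeders*. In both cases, the job follows the emitted tasks for $4w$ generations and leaves the rest in the bag `out[i,k,w]`. These tasks may name events of any processor. Bags with $k<1$ are empty.

```
Algorithm 4: Job(i, k, w)
 1  if w = 1 then In = { (i, k) }                  // the release
 2  else In = out[i, k-2w, w/2] ∪ out[i, k-3w/2, w/2]
 3  out[i,k,w] = union of Repair(e, 4w) over e in In, in parallel

Repair(e, g):
    if g = 0 then return { e }
    Execute(e)
    return union of Repair(e', g-1) over the emitted tasks e', in parallel
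```

**Why Wide Jobs Are Rarely Used.** The schedule has two features. First, repairs advance at least as fast as the clock, which gives the following invariant.

**Invariant 1.** *Every input of $\mathrm{Job}(i,k,w)$ names an event of step at least $k$.*

Second, there is a pause. The feeders of $\mathrm{Job}(i,k,w)$ end before tick $k-w$, so their tasks stay outstanding until tick $k$.

Consider the moment when the median clock reaches $k-w/2$. If the clock of $i$ is within the pause, each of its input tasks names an event that was released far ahead of the median. There are few such events, and by (P3) no two processors hold a task for the same one. If the clock of $i$ is outside the pause, then $i$ itself is far from the median. Both cases are exponentially rare in $w$, at a rate that we control through $\Gamma$. This outweighs the $2^{O(w)}$ cost of a job.

## 6 Applications and Limits

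### 6.1 Optimal Graph Algorithms

**Randomized Programs.** To simulate a randomized program, the setup phase draws one random word per event, and every execution of that event reuses it. The output is then that of the PRAM on these words, whatever the schedule. If the running time $T$ is not known in advance, we use epochs of $\lfloor\log_2p\rfloor$ steps and test for termination in each cleanup phase. This takes $O(p(T+\log p))$ work and $O(T+\log p)$ depth.

**Graph Problems.** Consider a graph with $n$ vertices and $m\le n^2$ edges. We use the following EREW algorithms:

- Halperin and Zwick [11, 12] compute connected components, a spanning forest, biconnected components, and ear decompositions in $O(\log n)$ time and $O(m+n)$ work whp.
- Pettie and Ramachandran [20] compute a minimum spanning forest within the same bounds.
- Chong, Han, and Lam [8] compute a minimum spanning forest deterministically in $O(\log n)$ time on $m+n$ processors.

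Applying Theorem 3.1 to them gives the next result.

**Corollary 6.1.** *In the binary-forking model with fetch-and-add, connected components, spanning forests, biconnected components, ear decompositions, and minimum spanning forests can be computed in $O(m+n)$ work and $O(\log n)$ depth whp. A minimum spanning forest can also be computed deterministically in $O((m+n)\log n)$ work and $O(\log n)$ depth.*

The depth is optimal, because a computation of depth $D$ can touch only $2^{O(D)}$ words.

### 6.2 Concurrent Reads

Fetch-and-add lets the last thread to reach a barrier recognize that it is last. It does not help that thread restart the others. The next theorem, proved in Appendix D, shows that this cost is unavoidable for the concurrent-read exclusive-write (CREW) PRAM.

**Theorem 6.2.** *For all $p\ge2$, $T\ge1$, and $W\ge1$, there is a problem on $O(p(W+T))$ input words that a $p$-processor CREW PRAM solves in $O(T)$ steps, with the following property. Every deterministic binary-forking algorithm for it with worst-case work at most $W$ has depth $\Omega(T\log p)$ on some input and schedule. This holds for any set of single-word atomic instructions.*

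Taking $W$ to be any polynomial in $pT$ rules out a CREW version of Theorem 3.1. The input in this construction is larger than $W$, so the theorem concerns general simulations and does not separate complexity classes.

## 7 Conclusion

We showed that tentative writes and marks, paced by expander clocks, remove the logarithmic cost of synchronization from every EREW algorithm. Our constants are very large, and we make no claim about practical performance.

The main remaining question is whether test-and-set or compare-and-swap can replace fetch-and-add. Our proof relies on it to identify, in constant time, the one access that survives among many withdrawn ones. It would also be useful to remove the $\log p$ factor from the space bound.

## A Tentative Execution Correctness Proofs

**Lemma A.1.** *Properties (P1)–(P3) hold. Moreover, in a complete run:*

*(a) If $\mathrm{Notify}(j,t)$ is called with $1\le j\le p$, then the final record of $(j,t)$ is installed after the call begins.*

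*(b) A registration made for a final record is never withdrawn. Every other registration is withdrawn exactly once, after it is made.*

*Proof.* Algorithm 1 has no loops. It makes at most two notifications in line 8 and at most two in each call to `Retire`, all for steps later than $t$. This proves (P1).

A task is emitted only by marking a record of its event. The first record of an event is therefore installed by its release, which proves (P2).

A record is marked at most once, so it gives rise to at most one task and at most one next record. The records of an event thus form a chain. Each stays in `cur` until the task that marked it is executed. Only the newest record can have an outstanding task, which proves (P3).

For (a), if the call reads null, then every record of the event is installed later. Otherwise it reads a record $r$ that is current at that moment. This call or another one marks $r$. The run is complete, so $r$ is replaced, and this happens after the read.

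For (b), the execution that creates $r$ calls `Retire` on it after filling and registering it. The execution that replaces $r$, if there is one, makes the only other call. The registration is withdrawn exactly when a second call occurs. The records of step 0 are never replaced. ∎

*Proof of Theorem 4.1.* We show by induction on $t$ that the final execution of every event $(i,t)$ obtains the true $\sigma$ in line 2 and the true $u$ in line 4. The records of step 0 are true by construction.

Fix $(i,t)$, and let $x$ be its true address. Let $t_1<\dots<t_q=t$ be the steps up to $t$ at which $x$ is truly accessed. The program is EREW, so each $t_j$ has a unique accessing event $e_j=(i_j,t_j)$. In particular, $e_q=(i,t)$.

**The access sequence settles.** Registrations for steps $s\le t$ are made for records of steps below $t$. By Lemma A.1(b) and the induction hypothesis, those that are never withdrawn are exactly the true accesses.

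Let $\tau$ be the moment of the last $\mathsf{FAA}$ performed by any call $\mathrm{Add}(x,s,\cdot,\cdot)$ with $s\le t$. Such a call exists, because the access of $e_q$ is registered. At all moments after $\tau$,

$$
\texttt{who}[x,t_j]=i_j\quad(1\le j\le q),
\qquad
\texttt{mask}[x]\equiv\sum_{j=1}^q2^{t_j}\pmod{2^{t+1}}.
$$

The congruence holds because calls for later steps add only multiples of $2^{t+1}$. Consequently:

$(*)$ If $s<t$, a call to $\mathrm{NotifyNext}(x,s)$ that begins after $\tau$ notifies the first event $e_j$ with $t_j>s$.

**The event runs after the sequence settles.** Call $e_j$ *fresh* if its final record is installed after $\tau$. We first show that some $e_j$ is fresh. Let $s$ be the step of the call to `Add` that contains $\tau$. There are three cases.

1. *The call is a registration.* It is never withdrawn, by the choice of $\tau$, so it is the true access of some $e_j$. If $s=1$, then $\tau$ lies in the setup phase and $e_j$ is fresh. Otherwise, line 8 notifies $e_j$ after $\tau$.
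2. *The call is a withdrawal and $s=t_j$ for some $j$.* Then `Retire` reads $\texttt{who}[x,s]=i_j$ after $\tau$ and notifies $e_j$.
3. *The call is a withdrawal and $s$ is not among the $t_j$.* Then $s<t$, and `Retire` calls $\mathrm{NotifyNext}(x,s)$ after $\tau$. By $(*)$, it notifies some $e_j$.

By Lemma A.1(a), an event notified after $\tau$ is fresh.

Now suppose that $e_j$ is fresh and $j<q$. By induction, its final execution computes the address $x$ in line 2. Since $t_j<L$, it reaches line 8 and calls $\mathrm{NotifyNext}(x,t_j)$ after $\tau$. By $(*)$, $e_{j+1}$ is fresh. Repeating this argument shows that $e_q$ is fresh.

**The event reads true inputs.** The final record of $(i,t-1)$ was installed and filled before its registration, and hence before $\tau$. The final execution of $e_q$ therefore obtains the true $\sigma$ and the address $x$.

If $q=1$, then $\mathrm{Pred}(x,t)$ returns null, and $M[x]$ is the true value.

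If $q>1$, then $\mathrm{Pred}(x,t)$ returns $t_{q-1}$, and line 4 reads the current record of $e_{q-1}$. Let $\tau'$ be the moment at which the final execution of $e_{q-1}$ completes line 5. If $\tau'<\tau$, then the final record of $e_q$ is installed after $\tau'$, because $e_q$ is fresh. If $\tau'>\tau$, then line 8 of that execution notifies $e_q$ by $(*)$, and Lemma A.1(a) gives the same conclusion. In both cases, line 4 reads the filled final record of $e_{q-1}$, whose value is true by induction. ∎

## B Paced Repair Cost Bound Proofs

### B.1 Clocks and Jobs

**Lemma B.1.** *Every tick runs exactly once, and the ticks of a processor start in order. At every moment, $|c_i-c_j|\le1$ whenever $j\in N(i)$. For $w\ge2$, any feeder of $\mathrm{Job}(i,k,w)$ ends before tick $k-w$ of processor $i$ starts.*

*Proof.* A tick with index $k\ge2$ starts only after all of its signals have been delivered. These include one from tick $k-1$ of every $j\in N(i)$, and $i\in N(i)$. This gives the order of the ticks and the bound on the clocks.

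The feeders are launched at ticks $k-2w$ and $k-3w/2$ and have width $w/2$. They signal ticks $k-3w/2$ and $k-w$ after they end, which gives the last claim.

Jobs never wait, and their recursion is bounded, so they terminate. All signals to a tick originate from ticks of smaller index. By induction on $k$, every signal is delivered, and exactly one signal per tick finds the counter equal to 1. ∎

**Lemma B.2.** *Invariant 1 holds, and the run is complete.*

*Proof.* We prove the invariant by induction on the width. It is immediate for $w=1$. If it holds for $\mathrm{Job}(i,k,w)$, then by (P1) every task in `out[i,k,w]` has step at least $k+4w$.

Exactly one of $k+3w$ and $k+4w$ is divisible by $2w$. Call it $k'$. If $k'\le L$, the bag is read by $\mathrm{Job}(i,k',2w)$ and by no other job, and all its tasks have step at least $k'$. This proves the invariant. If $k'>L$, the bag is empty, since no event has step greater than $L$.

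Thus every emitted task is executed exactly once. Every event $(i,k)$ is released by $\mathrm{Job}(i,k,1)$. There are finitely many jobs, and all of them terminate. ∎

**Lemma B.3.** *A job of width $w$ has at most $2^{12w}$ inputs and performs at most $2^{12w}$ executions per input. Its depth is $O(w)$. Its work is proportional to one plus its number of executions.*

*Proof.* By (P1), $\mathrm{Repair}(e,4w)$ performs fewer than $6^{4w}\le2^{12w}$ executions and returns at most $6^{4w}$ tasks. Let $B(w)$ be the largest possible number of inputs. Then $B(1)=1$, and for $w\ge2$ induction gives

$$
B(w)\le2\cdot6^{2w}B(w/2)\le2\cdot6^{2w}\cdot8^{2w}\le8^{4w}=2^{12w}.
$$

We combine the at most six bags of a recursive call in a tree of height three. We combine the results for different inputs along the tree of the input bag. The height $h(w)$ of an output bag therefore satisfies $h(1)\le12$ and $h(w)\le h(w/2)+1+12w$, so $h(w)=O(w)$. Both the traversal of the input and the recursion have depth $O(w)$.

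A nonempty bag of $b$ tasks has fewer than $2b$ nodes, and every input is executed. This gives the work bound. ∎

### B.2 Work and Depth

An integer $\mu$ is a *median* of the clocks if at least $p/2$ clocks are at most $\mu$ and at least $p/2$ clocks are at least $\mu$.

**Lemma B.4.** *Let $\mu$ be a median of the clocks at some moment, and let $d\ge1$ be an integer. At that moment, at most $p\,\Gamma^{1-d}$ processors satisfy $|c_i-\mu|\ge d$.*

*Proof.* Let $X=\{i:c_i\le\mu\}$. Let $Y_a$ be the set of vertices at distance at least $a$ from $X$ in $G$. Then $|Y_1|\le p/2$. For $a\ge1$, the set $Y_{a+1}$ and all its neighbors lie in $Y_a$, so $|Y_{a+1}|\le|Y_a|/(1+\eta)$.

By Lemma B.1, a vertex within distance $\rho(d-1)$ of $X$ has clock at most $\mu+d-1$. The processors with $c_i\ge\mu+d$ therefore lie in $Y_{\rho(d-1)+1}$, which has size at most $(p/2)\Gamma^{1-d}$. The processors with $c_i\le\mu-d$ are counted symmetrically. ∎

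**Lemma B.5.** *Fix $k\le L$ and a power of two $w\ge2$ that divides $k$. The jobs $\mathrm{Job}(i,k,w)$ for $1\le i\le p$ perform at most $3\Gamma p\,2^{-w}$ executions in total.*

*Proof.* Let $d=w/2$ and $\mu=k-d\ge1$. Let $\theta$ be the first moment at which at least $p/2$ clocks are at least $\mu$. Clocks increase one at a time and by one, so fewer than $p/2$ of them exceed $\mu$ at $\theta$. Thus $\mu$ is a median at $\theta$. All clock values below are taken at $\theta$.

Call processor $i$ *on pace* if $|c_i-\mu|<d$, that is, if $k-w<c_i<k$.

By Lemma B.4, at most $p\,\Gamma^{1-d}$ processors are not on pace. By Lemma B.3, their jobs have at most $p\,\Gamma^{1-d}\,2^{12w}$ inputs in total.

Now let $i$ be on pace. Since $c_i>k-w$, the feeders of its job have ended by Lemma B.1. Since $c_i<k$, the job has not begun. Every input of the job is therefore outstanding at $\theta$. By (P3), the inputs of all on-pace processors name pairwise distinct events.

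Let $(j,t)$ be one of these events. Invariant 1 gives $t\ge k$. By (P2), the event was released before $\theta$, so $c_j\ge t$. By Lemma B.4, the number of events with these two properties is at most

$$
\sum_{t\ge k}p\,\Gamma^{1-(t-\mu)}\le2p\,\Gamma^{1-d}.
$$

The $p$ jobs thus have at most $3p\,\Gamma^{1-d}\,2^{12w}$ inputs altogether. Each input causes at most $2^{12w}$ executions. Since $\Gamma^{-d}=2^{-25w}$, the total is at most $3\Gamma p\,2^{-w}$. ∎

*Proof of Theorem 5.1.* The run is complete by Lemma B.2. Let $\nu(k)\ge1$ be the number of powers of two that divide $k$, and let

$$
\Phi(k)=\sum_{1\le k'<k}\nu(k')<2k.
$$

We first bound the work. For each $k$, the jobs of width 1 perform $O(p)$ executions by Lemma B.3. The wider jobs perform at most $\sum_w3\Gamma p\,2^{-w}=O(p)$ executions by Lemma B.5. Ticks, signals, and the constant overhead of each job cost $O(p\,\Phi(L+1))$ in total. The work is therefore $O(pL)$.

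We next bound the depth. The outer loop contributes $O(\log p)$. Inside it, a chain of dependent instructions passes through ticks of increasing index. From the start of a tick $k$, it reaches the start of the next tick on the chain in one of two ways:

- It reaches a tick $k'=k+1$ through line 4 of Algorithm 3, after $O(\nu(k))$ instructions.
- It reaches a tick $k'=k+w$ through a job of width $w$, after $O(\nu(k)+w)$ instructions.

In both cases this is $O(\Phi(k')-\Phi(k))$, because $\Phi(k+w)-\Phi(k)\ge\nu(k)+w-1$. These terms telescope to $O(L)$. After its last tick, the chain passes through at most one more job, of width at most $L$. The joins of the spawns add a constant factor. The depth is therefore $O(L+\log p)$. ∎

## C Analysis of the Full Simulation

*Proof of Theorem 3.1.* We build the sets $N(i)$ and the table for $\mathrm{Pred}$ and $\mathrm{Succ}$ once, in $O(p)$ work and $O(\log p)$ depth.

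Suppose that an epoch starts with the true memory and states, and with `who` and `mask` equal to zero. By Theorems 4.1 and 5.1, its concurrent phase ends with true final records. By Lemma A.1(b), `who` and `mask` then describe exactly the true accesses. The cleanup phase therefore writes the last true value of every accessed cell to $M$, and it returns both arrays to zero. Correctness follows by induction over the epochs.

Records and bag nodes are allocated from a zeroed pool by $\mathsf{FAA}$ on a counter. By Theorem 5.1, a pool of $O(pL)$ words suffices. Setup and cleanup consist of a constant number of parallel loops with $O(pL)$ total work and $O(\log p)$ depth.

An epoch thus takes $O(pL)$ work and $O(\log p)$ depth. There are $\lceil T/L\rceil$ epochs, the last of which may be shorter. This gives $O(pT)$ work and $O(T+\log p)$ depth. The array `who` has $O((S+p)L)$ words, and everything else uses $O(S+pL)$ words. ∎

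**Uninitialized Memory.** Only `who` and `mask` may be too large to clear within the work bound. If unwritten memory is arbitrary and compare-and-swap is available, we can use a concurrent form of lazy initialization [2]. Each entry $z$ of these arrays holds an index into a pool of $O(pL)$ pairs (owner, sum). The pool is cleared before each epoch. The entry is *valid* if it names a pair whose owner is $z$, and an invalid entry reads as zero.

To add to an entry that holds an invalid index $g$, a thread allocates a pair other than $g$ and sets its owner to $z$. It tries to replace $g$ with this pair by compare-and-swap, and then adds to whichever pair the entry names. No thread makes $g$ valid, so exactly one replacement succeeds and all additions go to the same pair. Each operation still takes $O(1)$ instructions.

## D Lower Bound for Concurrent Reads

*Proof of Theorem 6.2.* Let $R=W+T+2$. The input is a table with $R$ rows and $p$ columns. Each row has exactly one nonzero entry, which is the index of a row. Let $x_1=1$, and let $x_{t+1}$ be the nonzero entry of row $x_t$. The required output is $x_{T+1}$.

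A CREW PRAM follows one link in $O(1)$ steps. All processors read the current row index, processor $i$ inspects column $i$, and the processor that finds the nonzero entry writes the new index.

**Potential.** Fix a deterministic binary-forking algorithm with work at most $W$. A thread is *live* if it has not ended and is not suspended at a fork. Give a live thread weight $2^{-\delta}$, where $\delta$ is the length of the longest dependence path that precedes its next instruction. Let $\Psi$ be the total weight, which is initially 1.

A fork preserves $\Psi$. When a thread ends, its weight disappears, and if its parent resumes, the parent has smaller weight. Any other instruction halves the weight of its thread. Thus $\Psi$ never increases.

**Adversary.** The adversary builds the input and the schedule in $T$ phases. At the start of phase $t$, row $x_t$ is untouched, and its $p$ entries are *open*. Any other row that is not yet fixed is fixed arbitrarily when it is first accessed.

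The adversary runs threads until every live thread is about to access an open entry. Let $a$ be the number of open entries.

- If $a\ge2$, it picks the open entry whose waiting threads have the largest total weight, which is at least $\Psi/a$. It fixes that entry to zero and lets those threads perform their access. This multiplies $\Psi$ by at most $1-1/(2a)$. It then resumes running threads.
- If $a=1$, it fixes the entry to the index of an untouched row $x_{t+1}$, and the phase ends.

The partial run can always be extended to a run on a legal input, so it has at most $W$ instructions. Hence there are always two untouched rows $y\ne y'$ other than $x_1,\dots,x_t$. While an entry is open, the input can be completed so that this entry names either $y$ or $y'$, and each of these rows names itself. The two completions have different outputs. The algorithm therefore cannot end while an entry is open.

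**Depth.** When one open entry remains in phase $T$, some thread is still live, and

$$
\Psi\le\prod_{a=2}^p\Bigl(1-\frac1{2a}\Bigr)^T
\le\exp\Bigl(-\frac T2\sum_{a=2}^p\frac1a\Bigr)
=2^{-\Omega(T\log p)}.
$$

That thread has weight at most $\Psi$, so it lies at depth $\Omega(T\log p)$. ∎
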